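\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\D{\mathbb{D}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\hn{\widehat{n}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{\bf A first moment approach to hitchhiking and to the Substitution Fleming-Viot Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the effect of successive selective sweeps on a neutral marker in a population regulated by competition. Billiard, Ferri\`ere, M\'el\'eard and Tran showed that, for large populations and rare mutations, an adaptive trait and a linked marker converge jointly to the Substitution Fleming-Viot Process. We give a simpler proof of this theorem under the same assumptions. The bottleneck caused by a sweep, which was the hardest step, follows from one application of the optional stopping theorem: deaths do not change the mean marker distribution of the mutants, and a random probability measure whose mean is close to a Dirac mass is itself close to that mass. Finite dimensional distributions and occupation measures are then handled by a single coupling. The proof uses neither the $M_1$-topology nor large deviations, and it does not assume the convergence to the Trait Substitution Sequence.
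\end{abstract}

\section{Introduction}

When a favorable mutation spreads through an asexual population, the neutral alleles of its first carrier spread with it. This is the hitchhiking effect of Maynard Smith and Haigh \cite{MSH}. Neutral diversity is erased by each such sweep and rebuilt by mutation before the next one. If selection comes from competition, each sweep also changes the population size, and with it the strength of genetic drift.

The succession of adaptive traits is described by the Trait Substitution Sequence (TSS) of Metz et al.\ \cite{Metz}, which Champagnat \cite{C06} derived from an individual-based model (see Gupta et al.\ \cite{GMT} for another proof). Billiard et al.\ \cite{BFMT} added a neutral marker that mutates faster than the trait. Their main theorem states that the marker distribution follows a Fleming-Viot process between trait substitutions and collapses to a Dirac mass at each of them. They named the limit the Substitution Fleming-Viot Process (SFVP). This theorem is reviewed in Velleret \cite{V} and underlies the inference method of Lepers et al.\ \cite{L}. Related results have been obtained by Smadi \cite{S} for one sweep with recombination, and by Forien \cite{F} and Garrett and Nava Trejo \cite{GN} for logistic populations without selection.

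To our knowledge, the proof in \cite{BFMT} is the only one available. It starts from the convergence to the TSS, whose proof in \cite{C06} uses large deviations. The bottleneck is obtained by estimating the quadratic variation of the mutant marker distribution. As this quantity involves the inverse of the number of mutants, the sweep is cut into two periods, with a count of mutations along lineages in the first and a lower bound on the population size in the second. Occupation measures are reached through the $M_1$-topology and a monotonicity property of Lotka-Volterra trajectories.

In this article, we show that these three ingredients can be dispensed with.
\begin{itemize}
\item The bottleneck needs no variance estimate. The expected limit is a Dirac mass, so the first moment is enough, and the first moment moves at speed $O(1/K)$ whatever the number of mutants. Here $K$ is the order of the total population size.
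\item We prove the convergence of the cycles between successive trait mutations. This gives a coupling in which the population converges at almost every time, and both assertions of the theorem follow from it.
\item For population sizes, a quartic Lyapunov function replaces large deviations. The fate of a mutant is then settled by two lower bounds that add up to one.
\end{itemize}

Several elements come from earlier work. The decomposition of Lemma \ref{lem:mart} appears in \cite{BFMT}, and the Fleming-Viot limit for a fixed trait is obtained, as it is there, by the usual tightness-uniqueness argument. That neutral deaths preserve the law of a sample is a basic idea of Donnelly and Kurtz \cite{DK}. The cutting of time at mutations and fixations, the three phases of an invasion and the comparison with branching processes are taken from \cite{C06}. The passage from fixed times to time integrals by uniform integrability is in the spirit of Cremers and Kadelka \cite{CK}.

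Section \ref{sec:model} presents the model and Section \ref{sec:thm} states the theorem, which is proved in Section \ref{sec:proof}. The appendix proves the estimates on population sizes, and thus replaces what \cite{BFMT} imports from the theory of the TSS.

\section{The stochastic model}\label{sec:model}

Each individual carries a trait $x\in\X$ and a marker $u\in\U$, where $\X$ and $\U$ are compact subsets of $\R$. For an integer $K\geq1$, the population at time $t$ is represented by
\[
\nu^K_t=\frac1K\sum_i\delta_{(x_i,u_i)}\in\mathcal M_F(\X\times\U),
\]
where the sum runs over living individuals. The spaces $\mathcal M_F$ of finite measures and $\mathcal P$ of probability measures carry the weak topology. We write $\la\nu,\phi\ra=\int\phi\,d\nu$, and $\|\cdot\|$ for the supremum norm.

\begin{hyp}\label{hyp:model}
The functions $b,d\geq0$, $\eta$ and $C$ are continuous, and $\alpha(x,y):=\eta(x)C(x-y)\geq\underline\eta>0$ on $\X^2$. We set $\bar b=\|b\|$.
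\begin{itemize}
\item An individual $(x,u)$ gives birth to one offspring at rate $b(x)$ and dies at rate $d(x)+\frac1K\sum_i\alpha(x,x_i)$.
\item With probability $p_K=1/K^2$, the offspring has trait $x+k\in\X$, where $k$ has law $m(x,k)dk$. Otherwise it has trait $x$.
\item Independently, with probability $q_K=p_Kr_K$, the offspring has marker $u+h\in\U$, where $h$ has law $G_K(u,dh)$. Otherwise it has marker $u$. Here $q_K\to0$ and $r_K\to\infty$.
\item There is a generator $(A,\mathcal D(A))$ of a Feller semigroup on $\mathcal C(\U)$ such that $\|A_K\phi-A\phi\|\to0$ for all $\phi\in\mathcal D(A)$, where
\[
A_K\phi(u)=\frac{r_K}{K}\int\big(\phi(u+h)-\phi(u)\big)G_K(u,dh).
\]
\end{itemize}
\end{hyp}

In particular, $\mathcal D(A)$ is dense in $\mathcal C(\U)$. Let $Q_K(u,\cdot)$ be the law of the marker of an offspring whose parent has marker $u$. Since $r_K/K=Kq_K$,
\begin{equation}\label{eq:Q}
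Q_K\phi-\phi=\frac1K A_K\phi,\qquad \|Q_K\phi-\phi\|\leq2q_K\|\phi\|.
\end{equation}

We need one moment bound. With $N=Kn$ individuals, births occur at rate at most $\bar bN$ and deaths at rate at least $\underline\eta N^2/K$. The generator applied to $n^2$ is therefore at most $3\bar bn^2-\underline\eta n^3\leq c_0-n^2$, for a constant $c_0$ that depends only on $\bar b$ and $\underline\eta$. Dynkin's formula for $e^tn^2$, with localization and Fatou's lemma, gives
\begin{equation}\label{eq:moment}
\sup_{t\geq0}\E\big(\la\nu^K_t,1\ra^2\big)\leq\E\big(\la\nu^K_0,1\ra^2\big)+c_0.
\end{equation}

\section{Convergence to the Substitution Fleming-Viot Process}\label{sec:thm}

\subsection{Equilibrium and invasion fitness}

The equilibrium density of trait $x$, the fitness of a mutant $y$ at this equilibrium and its invasion probability are
\[
\hn_x=\frac{b(x)-d(x)}{\alpha(x,x)},\qquad
f(y;x)=b(y)-d(y)-\alpha(y,x)\hn_x,\qquad
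\rho(y;x)=\frac{[f(y;x)]_+}{b(y)},
\]
with $\rho(y;x)=0$ if $b(y)=0$. If $\hn_x>0$ and $f(y;x)>0$, then $\hn_y>0$.

\begin{hyp}[Invasion implies fixation]\label{hyp:IIF}
For each $x\in\X$, Lebesgue almost every $y\in\X$ satisfies
\begin{equation}\label{eq:IIF}
f(y;x)<0\qquad\text{or}\qquad f(y;x)>0>f(x;y).
\end{equation}
\end{hyp}

\subsection{Main theorem}

\begin{defi}\label{def:FV}
Let $\hn_x>0$ and $\mu\in\mathcal P(\U)$. The Fleming-Viot process with index $x$ started at $\mu$ is the continuous $\mathcal P(\U)$-valued process $F$ such that $F_0=\mu$ and, for all $\phi\in\mathcal D(A)$,
\[
\la F_t,\phi\ra-\la\mu,\phi\ra-b(x)\int_0^t\la F_s,A\phi\ra\,ds
\]
is a martingale with bracket $\ \dfrac{2b(x)}{\hn_x}\displaystyle\int_0^t\big(\la F_s,\phi^2\ra-\la F_s,\phi\ra^2\big)ds$.
\end{defi}

This martingale problem has a unique solution in law, and the solution is Markov (Ethier and Kurtz \cite{EK93}).

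\begin{defi}\label{def:SFVP}
Let $(Y,F)$ be the following Markov process on $\X\times\mathcal P(\U)$. Between jumps, $Y$ is constant and $F$ is a Fleming-Viot process with index $Y$. Jumps from $(x,\mu)$ to $(x+k,\delta_v)$ occur at rate
\[
b(x)\,\hn_x\,\rho(x+k;x)\,\mu(dv)\,m(x,k)dk.
\]
The Substitution Fleming-Viot Process is $V_t=\hn_{Y_t}\,\delta_{Y_t}\otimes F_t$.
\end{defi}

In \cite{BFMT}, $F_t$ is written $F^{U_t}_t(Y_t,\cdot)$, where $U_t$ is the marker from which the Fleming-Viot process was last started. The following statement is Theorem 3.4 of that paper, except that a second moment is assumed in place of a third.

\begin{thm}\label{thm:main}
Let Assumptions \ref{hyp:model} and \ref{hyp:IIF} hold. Let $\nu^K_0=n^K_0\delta_{(x_0,u_0)}$, where $n^K_0\to\hn_{x_0}>0$ in probability and $\sup_K\E((n^K_0)^2)<\infty$. Let $V$ be the SFVP with $(Y_0,F_0)=(x_0,\delta_{u_0})$. Then, as $K\to\infty$:
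\begin{itemize}
\item[(i)] the finite dimensional distributions of $(\nu^K_{Kt},t\geq0)$ on $\mathcal M_F(\X\times\U)$ converge to those of $V$;
\item[(ii)] for every $T>0$, the measure $\nu^K_{Kt}(dx,du)\,dt$ converges in law to $V_t(dx,du)\,dt$ in $\mathcal M_F(\X\times\U\times[0,T])$.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The population alternates between waiting for a trait mutation and resolving the competition that follows it. We first write a semimartingale decomposition that is valid in both periods. We apply it to the competition in Section \ref{sec:invasion} and to the waiting period in Section \ref{sec:waiting}, and we chain the periods in Section \ref{sec:conclusion}. Until then, initial states are deterministic. We write $\Rightarrow$ for convergence in law.

\subsection{Semimartingale decomposition of the marker distribution}

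Let $\widetilde\nu^K$ be the \emph{reduced process}, in which births with a trait mutation are suppressed. Its birth rate is $b_K=(1-p_K)b$, its markers mutate as before, and it also satisfies \eqref{eq:moment}. Given an independent exponential variable $\mathcal E$ with mean $1$, we can construct $\nu^K$ so that it equals $\widetilde\nu^K$ before its first trait mutation, which occurs at time
\begin{equation}\label{eq:tau}
\tau=\inf\Big\{t\geq0:\ \frac1K\int_0^t\la\widetilde\nu^K_s,b\ra\,ds\geq\mathcal E\Big\}.
\end{equation}

In the reduced process, let $N^x_t=Kn^x_t$ be the number of individuals with trait $x$, let $D^x_t$ be their individual death rate, and let $\pi^x_t\in\mathcal P(\U)$ be the empirical distribution of their markers. If they die out, $\pi^x$ keeps its last value. The dependence on $K$ is left implicit.

\begin{lem}\label{lem:mart}
If $N^x_0\geq1$ and $\phi\in\mathcal C(\U)$, then
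\begin{equation}\label{eq:mart}
M_t=\la\pi^x_t,\phi\ra-\la\pi^x_0,\phi\ra-\frac{b_K(x)}{K}\int_0^t\frac{N^x_s}{N^x_s+1}\,\la\pi^x_s,A_K\phi\ra\,ds
\end{equation}
is a martingale. With $\psi_t=(\phi-\la\pi^x_t,\phi\ra)^2$, its predictable bracket satisfies
\begin{equation}\label{eq:bracket}
\frac{d\la M\ra_t}{dt}=\frac{b_K(x)N^x_t}{(N^x_t+1)^2}\,\la\pi^x_t,Q_K\psi_t\ra
+\mathbf 1_{\{N^x_t\geq2\}}\frac{D^x_tN^x_t}{(N^x_t-1)^2}\,\la\pi^x_t,\psi_t\ra.
\end{equation}
\end{lem}

\begin{proof}
We omit the indices $x$ and $t$. At rate $b_KN$, a birth adds $(\phi(u)-\la\pi,\phi\ra)/(N+1)$ to $\la\pi,\phi\ra$, where $u$ has law $\pi Q_K$. By \eqref{eq:Q}, this jump has mean $\la\pi,A_K\phi\ra/(K(N+1))$. At rate $DN$, if $N\geq2$, a death adds $(\la\pi,\phi\ra-\phi(u))/(N-1)$, where $u$ has law $\pi$. This jump has mean zero. Hence $M$ is the compensated sum of the jumps, and it is bounded on bounded time intervals. The second moments of the jumps give \eqref{eq:bracket}.
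\end{proof}

\subsection{Sizes of the resident and mutant populations}

The next proposition does not involve the marker. It is a variant of Lemmas 2 and 3 of Champagnat \cite{C06}, and is proved directly in the appendix.

\begin{prop}\label{prop:sizes}
Consider the reduced process, with $n^x_0\to\hn_x>0$.
\begin{itemize}
\item[(i)] If $x$ is the only trait, then $\sup_{t\leq KT}|n^x_t-\hn_x|\to0$ in probability for every $T>0$.
\item[(ii)] Suppose that there is one further individual, whose trait $y$ satisfies \eqref{eq:IIF}. Let $\theta$ be the first time at which one of the two traits is lost. For every $\delta>0$, the events
\begin{align*}
L_K&=\Big\{\theta\leq3\sqrt K,\ N^y_\theta=0,\ \sup_{t\leq\theta}\big(|n^x_t-\hn_x|+n^y_t\big)\leq\delta\Big\},\\
S_K&=\Big\{\theta\leq3\sqrt K,\ N^x_\theta=0,\ |n^y_\theta-\hn_y|\leq\delta\Big\}
\end{align*}
satisfy $\P(L_K)\to1-\rho(y;x)$ and $\P(S_K)\to\rho(y;x)$.
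\end{itemize}
\end{prop}

\subsection{Marker distribution after a trait mutation}\label{sec:invasion}

\begin{prop}\label{prop:invasion}
Let $\hn_x>0$, let $y$ satisfy \eqref{eq:IIF}, and let
\[
\nu^K_0=n_K\,\delta_x\otimes\mu_K+\frac1K\delta_{(y,v_K)},\qquad(n_K,\mu_K,v_K)\to(\hn_x,\mu,v).
\]
Let $\theta$ be the first time at which a single trait remains. With probability tending to one, $\theta\leq3\sqrt K$ and this trait is $x$ or $y$. Moreover,
\[
\nu^K_\theta\ \Rightarrow\
\begin{cases}
\hn_y\,\delta_y\otimes\delta_v&\text{with probability }\rho(y;x),\\
\hn_x\,\delta_x\otimes\mu&\text{with probability }1-\rho(y;x).
\end{cases}
\]
\end{prop}

\begin{proof}
By \eqref{eq:tau} and \eqref{eq:moment}, $\P(\tau\leq3\sqrt K)=O(K^{-1/2})$, so we may work with the reduced process. In view of Proposition \ref{prop:sizes}(ii), where $\delta<\hn_x$ is arbitrarily small, it remains to find the limit of $\pi^y_\theta$ on $S_K$ and that of $\pi^x_\theta$ on $L_K$. Set $\theta'=\theta\wedge3\sqrt K$.

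\medskip\noindent\emph{The bottleneck.} For $\phi\in\mathcal D(A)$, optional stopping in \eqref{eq:mart}, written for the trait $y$, gives
\begin{equation}\label{eq:bottleneck}
\big|\E\la\pi^y_{\theta'},\phi\ra-\phi(v_K)\big|\leq\frac{3\bar b\,\|A_K\phi\|}{\sqrt K}\longrightarrow0.
\end{equation}
By density, $\E\la\pi^y_{\theta'},\phi\ra\to\phi(v)$ for every $\phi\in\mathcal C(\U)$. The choice $\phi(u)=|u-v|$ shows that $\pi^y_{\theta'}\to\delta_v$ in probability. On $S_K$ we have $\theta'=\theta$.

\medskip\noindent\emph{Loss of the mutant.} Let $\zeta=\theta'\wedge\inf\{t:|n^x_t-\hn_x|+n^y_t>\delta\}$. Before $\zeta$, we have $N^x\geq(\hn_x-\delta)K$ and $D^x$ is bounded. For $\phi\in\mathcal D(A)$, the drift and the bracket in Lemma \ref{lem:mart} therefore grow at rate $O(1/K)$, and $\E\big(\la\pi^x_\zeta-\mu_K,\phi\ra^2\big)=O(K^{-1/2})$. By density, $\pi^x_\zeta\to\mu$ in probability. On $L_K$ we have $\zeta=\theta$.
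\end{proof}

\begin{rem}
The only feature of the sweep used in \eqref{eq:bottleneck} is that it lasts a time $o(K)$. By comparison, the variance bound in the proof of \cite[Proposition 4.5]{BFMT} is of order $q_Ks_K^2$ with $s_K\gg\log K$, which tends to zero only if $q_K(\log K)^2\to0$. No rate of decay of $q_K$ is needed here.
\end{rem}

\subsection{Marker distribution before a trait mutation}\label{sec:waiting}

We use the Aldous-Rebolledo criterion (see Joffe and M\'etivier \cite{JM}) in the following form. Consider uniformly bounded real processes, each the sum of a drift and a square integrable martingale started at $0$. If the drifts and the predictable brackets are Lipschitz in time with a common constant, then the sequence is tight in $\D(\R_+,\R)$. If in addition the jump sizes tend uniformly to zero, its limit points are continuous.

\begin{prop}\label{prop:waiting}
Let $\nu^K_0=n_K\,\delta_x\otimes\mu_K$, with $(n_K,\mu_K)\to(\hn_x,\mu)$ and $\hn_x>0$. Let $v_K$ be the marker of the trait mutant born at time $\tau$. Then, with the Skorokhod topology on paths,
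\[
\big((\widetilde\nu^K_{Kt})_{t\geq0},\ \tau/K,\ \nu^K_{\tau-},\ v_K\big)\ \Rightarrow\
\big((\hn_x\delta_x\otimes F_t)_{t\geq0},\ T_1,\ \hn_x\delta_x\otimes F_{T_1},\ v\big).
\]
Here $F$ is the Fleming-Viot process with index $x$ started at $\mu$, $T_1$ is an independent exponential time with rate $b(x)\hn_x$, and $v$ has law $F_{T_1}$ given $(F,T_1)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:sizes}(i), in probability and locally uniformly in $t$,
\begin{equation}\label{eq:equilibrium}
n^x_{Kt}\to\hn_x,\qquad D^x_{Kt}\to d(x)+\alpha(x,x)\hn_x=b(x).
\end{equation}
To find the limit of $\pi^x_{K\cdot}$, we may thus stop the process when $|n^x-\hn_x|$ first exceeds $\hn_x/2$. Let $\phi\in\mathcal D(A)$. By Lemma \ref{lem:mart}, the stopped process $\la\pi^x_{Kt},\phi\ra$ has jumps of size $O(1/K)$, and its drift and bracket have time derivatives bounded uniformly in $K$. The criterion applies. Since $\mathcal P(\U)$ is compact and its topology is generated by countably many such $\phi$, the sequence $\pi^x_{K\cdot}$ is tight, with continuous limit points.

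By \eqref{eq:equilibrium}, \eqref{eq:Q} and $\|A_K\phi-A\phi\|\to0$, the two derivatives differ from
\[
b(x)\la\pi^x_{Kt},A\phi\ra\qquad\text{and}\qquad\frac{2b(x)}{\hn_x}\big(\la\pi^x_{Kt},\phi^2\ra-\la\pi^x_{Kt},\phi\ra^2\big)
\]
by bounded terms that tend to zero in probability. The stopped martingales $M_{Kt}$ and $M_{Kt}^2-\la M\ra_{Kt}$ are bounded on compact time intervals, uniformly in $K$, so their limits along a subsequence are martingales. Every limit point thus solves the problem of Definition \ref{def:FV}, and $\pi^x_{K\cdot}\Rightarrow F$.

By \eqref{eq:tau} and \eqref{eq:equilibrium}, $\tau/K\to\mathcal E/(b(x)\hn_x)$ in probability. Since $\mathcal E$ is independent of $\widetilde\nu^K$ and $F$ is continuous, the first three components converge jointly. Given these, $v_K$ has law $\pi^x_\tau Q_K$, and \eqref{eq:Q} completes the proof.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

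We chain the two propositions by means of a standard fact on random variables in Polish spaces.
\begin{itemize}
\item[$(*)$] Let $Z_K\Rightarrow Z$, $\P(Z_K\in E_K)\to1$ and $\P(Z\in E)=1$. Let $P_K(z,\cdot)$ be the law of $Z'_K$ given $Z_K=z$, and $P(z,\cdot)$ that of $Z'$ given $Z=z$. Suppose that $P_K(z_K,\cdot)\to P(z,\cdot)$ weakly whenever, along a subsequence, $z_K\in E_K$ tends to $z\in E$. Then $(Z_K,Z'_K)\Rightarrow(Z,Z')$.
\end{itemize}
Indeed, by Skorokhod's representation theorem we may assume that $Z_K\to Z$ almost surely. Dominated convergence then gives $\E(g(Z_K)P_Kh(Z_K))\to\E(g(Z)Ph(Z))$ for bounded continuous $g$ and $h$.

\medskip\noindent\textbf{Step 1: cycles.} Set $\theta_0=0$. Let $\tau_j$ be the time of the first trait mutation after $\theta_{j-1}$, and $\theta_j$ the first time after $\tau_j$ at which a single trait remains. The $j$th cycle of $\nu^K$ is
\[
W^K_j=\Big(w^K_j,\ \frac{\tau_j-\theta_{j-1}}K,\ \frac{\theta_j-\tau_j}K\Big),
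\]
where $w^K_j$ is the path $s\mapsto\nu^K_{\theta_{j-1}+Ks}$, frozen at the value $\nu^K_{\tau_j-}$ from the mutation onwards. If $\theta_j=\infty$, then $W^K_j$ is an isolated cemetery point.

The SFVP has a matching description. In the state $(x,\mu)$, propose a mutant $(x+k,v)$ at rate $b(x)\hn_x\,\mu(dv)\,m(x,k)dk$. Restart from $(x+k,\delta_v)$ with probability $\rho(x+k;x)$, and from the current state otherwise. By thinning and the Markov property of the Fleming-Viot process, this is the process of Definition \ref{def:SFVP}. Let $T_1<T_2<\cdots$ be the proposal times, and $T_0=0$. The proposal times have densities, and they tend to infinity because $b(x)\hn_x$ is bounded. Set $W_j=(w_j,T_j-T_{j-1},0)$, where $w_j$ is the continuous path $s\mapsto V_{T_{j-1}+s}$, frozen at the value $V_{T_j-}$.

\medskip\noindent\textbf{Step 2: convergence of the cycles.} We show by induction on $j$ that
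\begin{equation}\label{eq:cycles}
(W^K_1,\dots,W^K_j)\Rightarrow(W_1,\dots,W_j)
\end{equation}
for every $x$ and every sequence of initial states as in Proposition \ref{prop:waiting}, the SFVP being started at $(x,\mu)$. There is nothing to prove for $j=0$.

Let $j\geq1$. The trait $y$ of the first mutant has law $m(x,y-x)dy$ for every $K$, and it is independent of $(\widetilde\nu^K,\tau,v_K)$. By dominated convergence and Assumption \ref{hyp:IIF}, we may condition on $y$ and assume that it satisfies \eqref{eq:IIF}. Since stopping is a continuous operation at continuous paths, Proposition \ref{prop:waiting} gives the convergence of $(w^K_1,\tau_1/K,\nu^K_{\tau_1-},v_K)$. By the strong Markov property at $\tau_1$, Proposition \ref{prop:invasion} and $(*)$, the pair $(W^K_1,\nu^K_{\theta_1})$ converges in law to $(W_1,V_{T_1})$. With probability tending to one, the trait at time $\theta_1$ is exactly $x$ or $y$. The strong Markov property at $\theta_1$, the induction hypothesis for the surviving trait and $(*)$ now give \eqref{eq:cycles}.

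One more use of $(*)$, with $Z_K=n^K_0$, extends \eqref{eq:cycles} to the random initial states of the theorem.

\medskip\noindent\textbf{Step 3: coupling.} By \eqref{eq:cycles} and Skorokhod's theorem, we may assume that almost surely $W^K_j\to W_j$ for all $j$. We realize $\nu^K$ on an extension of this probability space by drawing it from its conditional law given its cycles. Then $\tau_j/K$ and $\theta_j/K$ tend to $T_j$, and $w^K_j\to w_j$ locally uniformly because $w_j$ is continuous. If $T_{j-1}<t<T_j$, then $\theta_{j-1}<Kt<\tau_j$ for large $K$, and
\[
\nu^K_{Kt}=w^K_j(t-\theta_{j-1}/K)\longrightarrow w_j(t-T_{j-1})=V_t.
\]
The same holds at $t=0$. Hence, almost surely, $\nu^K_{Kt}\to V_t$ for every $t\notin\{T_1,T_2,\dots\}$. A fixed time is almost surely not a proposal time, which proves (i).

Let $g\in\mathcal C(\X\times\U\times[0,T])$. The functions $\la\nu^K_{Kt}-V_t,g(\cdot,t)\ra$ tend to zero $\P\otimes dt$-almost everywhere. By \eqref{eq:moment} they are bounded in $L^2(\P\otimes dt)$, so they tend to zero in $L^1(\P\otimes dt)$. Letting $g$ range over a countable dense set, we see that $\nu^K_{Kt}(dx,du)\,dt\to V_t(dx,du)\,dt$ in probability. This proves (ii).\hfill$\square$

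\appendix
\section{Estimates for the population sizes}

We prove Proposition \ref{prop:sizes}. Throughout, we consider the reduced process with at most two traits $x$ and $y$. We use three classical facts.
\begin{itemize}
\item[(a)] A linear birth and death process $Z$ with individual birth rate $\lambda$ and death rate $\lambda'>0$, started at $1$, survives with probability $[1-\lambda'/\lambda]_+$ (zero if $\lambda=0$). On survival, $e^{-(\lambda-\lambda')t}Z_t$ has a positive limit almost surely \cite[Chapter III]{AN}.
\item[(b)] If $(n^x_0,n^y_0)$ converges, then $(n^x,n^y)$ converges in probability, uniformly on bounded time intervals, to the solution of
\[
\dot z_i=z_i\big(b(i)-d(i)-\alpha(i,x)z_x-\alpha(i,y)z_y\big),\qquad i\in\{x,y\},
\]
started at the limit \cite[Chapter 11]{EK86}. (On such an interval, replacing $b$ by $b_K$ changes the path with probability $O(1/K)$.)
\item[(c)] If $\hn_x>0$ and $f(y;x)>0>f(x;y)$, then every solution of this system started in $(0,\infty)^2$ stays there and tends to $(0,\hn_y)$ (see e.g.\ \cite[Proposition 3]{C06}).
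\end{itemize}

\paragraph{Stability of the resident population.} Set $\kappa=\|\alpha\|/\underline\eta$. For $\eps>0$ such that $2\kappa\eps<\hn_x$, let
\[
\sigma=\inf\{t\geq0:\ |n^x_t-\hn_x|\geq2\kappa\eps\ \text{ or }\ n^y_t\geq\eps\}.
\]

\begin{lem}\label{lem:stable}
For every $T>0$, uniformly over initial states with $|n^x_0-\hn_x|\leq\kappa\eps$,
\[
\P\big(\sigma\leq KT,\ |n^x_\sigma-\hn_x|\geq2\kappa\eps\big)=O(1/K).
\]
\end{lem}

\begin{proof}
Let $R=[\,|n^x-\hn_x|-\kappa\eps\,]_+$. Before $\sigma$, the density $n^x$ is bounded away from zero, makes jumps $\pm1/K$ at rate $O(K)$, and has drift
\[
n^x\big(\alpha(x,x)(\hn_x-n^x)-\alpha(x,y)n^y\big)+O(K^{-2}).
\]
We have $\alpha(x,y)n^y\leq\alpha(x,x)\kappa\eps$. When $R>0$, the factor multiplying $n^x$ therefore has the sign of $\hn_x-n^x$ and modulus at least $\alpha(x,x)R$. By Taylor's formula, the generator applied to $R^4$ is at most
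\[
-c_1R^4+c_2\Big(\frac{R^2}K+\frac1{K^2}\Big)\leq\frac{c_3}{K^2},
\]
with positive constants independent of $K$. As $R_0=0$, Dynkin's formula gives $\E(R^4_{\sigma\wedge KT})\leq c_3T/K$. On the event in the statement, $R_{\sigma\wedge KT}\geq\kappa\eps$, and Markov's inequality concludes.
\end{proof}

Taking $N^y\equiv0$ and $\eps$ arbitrarily small proves Proposition \ref{prop:sizes}(i).

\paragraph{Fate of a mutant.} We turn to (ii), and write $\rho=\rho(y;x)$. Since $L_K$ and $S_K$ are disjoint, it is enough to prove
\begin{equation}\label{eq:lower}
\liminf_K\P(L_K)\geq1-\rho,\qquad\liminf_K\P(S_K)\geq\rho.
\end{equation}
Fix a small $\eps>0$, with $(2\kappa+1)\eps\leq\delta$, and set $c=(2\kappa+1)\|\alpha\|$. Before $\sigma$, the death rate $D^y$ is within $c\eps$ of
\[
D=d(y)+\alpha(y,x)\hn_x=b(y)-f(y;x)>0.
\]
Let $Z^\pm$ be linear birth and death processes started at $1$, with birth rates $(1\pm\eps)b(y)$ and death rates $D\mp c\eps$. For large $K$, the usual monotone coupling gives $Z^-\leq N^y\leq Z^+$ on $[0,\sigma]$. The laws of $Z^\pm$ do not depend on $K$, and by (a) their survival probabilities $\rho^\pm_\eps$ tend to $\rho$ as $\eps\to0$. By Lemma \ref{lem:stable}, we may discard an event of vanishing probability and assume that
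\begin{equation}\label{eq:exit}
\text{if }\sigma\leq K,\quad\text{then}\quad|n^x_\sigma-\hn_x|<2\kappa\eps\ \text{ and }\ N^y_\sigma=\lceil\eps K\rceil.
\end{equation}

With probability $1-\rho^+_\eps-o(1)$, the process $Z^+$ dies out before time $\sqrt K$ without reaching $\eps K$. In that case \eqref{eq:exit} forces $\sigma>K$, so the mutants are extinct by time $\sqrt K$ and $L_K$ occurs. Letting $\eps\to0$ gives the first bound in \eqref{eq:lower}.

The second bound is trivial if $\rho=0$. Otherwise $f(y;x)>0>f(x;y)$, and we take $\eps<1$ so small that $2\kappa\eps<\hn_y$ and $\gamma:=-f(x;y)-c\eps>0$. We follow the three phases of the invasion.

\medskip\noindent\emph{Growth of the mutant population.} By (a), $Z^-_{\sqrt K}\geq\eps K$ with probability $\rho^-_\eps+o(1)$. In that case $\sigma\leq\sqrt K$, and by \eqref{eq:exit} the pair $(n^x_\sigma,n^y_\sigma)$ lies in the compact set
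\[
H=[\hn_x-2\kappa\eps,\hn_x+2\kappa\eps]\times[\eps,2\eps]\subset(0,\infty)^2.
\]

\noindent\emph{Replacement.} Uniformly over starting points in $H$, with probability tending to one, the pair $(n^x,n^y)$ enters the open set
\[
O=(0,\eps^2)\times(\hn_y-\kappa\eps,\hn_y+\kappa\eps)
\]
within time $\sqrt K$. Indeed, by compactness it suffices to consider a convergent sequence of starting points. By (c), the solution started at their limit is in $O$ at some finite time, and (b) applies.

\medskip\noindent\emph{Extinction of the former resident.} Start from a point of $O$, and define $\sigma'$ as $\sigma$ with $x$ and $y$ exchanged. Before $\sigma'$, we have $b_K(x)-D^x\leq f(x;y)+c\eps=-\gamma$. Hence $e^{\gamma(t\wedge\sigma')}n^x_{t\wedge\sigma'}$ is a nonnegative supermartingale started below $\eps^2$. With probability at least $1-\eps$, its value at $t=\sqrt K$ is less than $\eps$. On this event, $\sigma'\leq\sqrt K$ would imply $n^x_{\sigma'}<\eps$, hence $|n^y_{\sigma'}-\hn_y|\geq2\kappa\eps$, which has probability $O(1/K)$ by Lemma \ref{lem:stable} for the trait $y$. Thus, with probability at least $1-\eps-O(1/K)$, we have $\sigma'>\sqrt K$ and $N^x_{\sqrt K}<\eps Ke^{-\gamma\sqrt K}$, which is less than $1$ for large $K$. The trait $x$ is then lost by time $\sqrt K$, while $|n^y-\hn_y|<2\kappa\eps\leq\delta$.

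\medskip
By the strong Markov property, $\liminf_K\P(S_K)\geq\rho^-_\eps(1-\eps)$. Letting $\eps\to0$ gives the second bound in \eqref{eq:lower}.\hfill$\square$

\end{document}
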